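# WHEN IS THE COMPACTIFIED RELATIVE JACOBIAN A SCHEME?

Claude

*Autonomous unpublished manuscript*

## Contents

0. Introduction
1. Families with enough polarizations
2. Divisors on a local model
3. The converse
4. Counterexamples

References

## 0. Introduction

**0.1. Motivation and goal.** Let $f\colon X\to S$ be a *family of curves*: a flat, projective morphism whose geometric fibres are connected, reduced curves. Its simple, torsion-free, rank 1 sheaves are parametrized by an algebraic space $J$ [1], in which the relative Picard space $P$ is open. Esteves [8] constructed fine compactifications of the relative Jacobian as proper open subspaces of $J$. He also proved that $J$ is a scheme if there are sections through the smooth locus of $f$ meeting every component of every fibre.

He conjectured [8, Rmk. 41] that $J$ is a scheme under the weaker hypothesis

$$\text{every irreducible component of every fibre of } f \text{ is geometrically integral.}\tag{M}$$

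We disprove this conjecture. We then replace the sections by a numerical condition that is sufficient for all families. It is also necessary for large classes of families, including all those with regular total space and smooth generic fibres.

**0.2. History.** When the geometric fibres are integral, $P$ is a scheme by a theorem of Grothendieck, and $J$ is a scheme by Altman and Kleiman [1]. Mumford found a real conic, degenerating to two conjugate lines, for which $P$ is not a scheme. He also announced [15, Introduction] that $P$ is a scheme under (M). This statement is recorded without proof in [3, 8.2, Thm. 2] and [11, Thm. 4.18.1], and it motivated the conjecture. Our first counterexample shows that it too is false as stated.

Fava, Pagani and Viviani [9] recently extended Esteves's construction to a wider class of stability conditions. Their theorem that compactified Jacobians are schemes [9, Thm. B] retains his hypothesis on sections. Viviani [19] determined which compactified universal Jacobians are projective. General criteria for an algebraic space to be a scheme are developed in [10].

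Two earlier ideas are important below. First, Raynaud [18, Ch. XIII] related the representability of a torsor under an abelian scheme to its having finite order. From his work comes the use of the boundary of an affine open set, and of the symmetric and antisymmetric parts of its class. Second, the Jacobian of a genus 1 fibred threefold may have nodes admitting no projective small resolution; see Dolgachev and Gross [7], and also [5] and [4, Sect. 3]. This phenomenon underlies the genus 1 case of our first counterexample.

**0.3. The results.** Let $s\in S$, and let $X_1,\dots,X_n$ be the irreducible components of the fibre $X(s)$ over a separable closure of $k(s)$. The *multidegree at $s$* of an invertible sheaf is the vector of its degrees on the $X_i$.

We say that $f$ has *enough polarizations at $s$* if the multidegrees of the invertible sheaves on $f^{-1}(U)$, as $U$ ranges over the Zariski neighbourhoods of $s$, span $\mathbb Q^n$. We say that $f$ has *enough polarizations* if this holds at every $s$. The condition follows from Esteves's hypothesis on sections, and it implies (M).

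**Theorem A.** *Let $f\colon X\to S$ be a family of curves.*

1. *If $f$ has enough polarizations, then every point of $J$ has an open neighbourhood that is projective over an open subscheme of $S$. In particular, $J$ is a scheme.*
2. *If the components of $X(s)$ are geometrically integral, then there is an étale neighbourhood $(S',s')$ of $s$, with $k(s')=k(s)$, over which $f$ has enough polarizations.*

Thus the conjecture holds locally for the Nisnevich topology, and over every Henselian local base. Theorem A follows quickly from the methods of [8]. Our main result is the converse.

**Theorem B.** *Let $f\colon X\to S$ be a family of curves, with $S$ regular and with smooth generic fibres. Assume one of the following:*

*(a) $X$ is regular, except possibly at nodes of the fibres;*

*(b) the fibres are Gorenstein, and the Jacobian of each generic fibre has Picard number at most 1 over its ground field.*

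*Then the following statements are equivalent:*

1. *$J$ is a scheme;*
2. *every point of $J$ has an open neighbourhood that is projective over an open subscheme of $S$;*
3. *$f$ has enough polarizations.*

*In case (a) they are also equivalent to:*

4. *$P$ is a scheme.*

Hypothesis (a) holds for all nodal families. It also holds for all regular $X$, whatever the singularities of the fibres. There is no restriction on the characteristic or on the dimension of $S$.

**Theorem C.** *There are families of curves with smooth generic fibre that satisfy* (M) *and for which $J$ is not a scheme. They can be chosen in either of the following ways.*

1. *$S$ is a smooth complex surface, $X$ is smooth, the fibres are nodal plane curves of any given degree $e\ge 3$, and $P$ is not a scheme.*
2. *$S=\operatorname{Spec}\mathbb C[t]_{(t)}$, the fibres are plane cubics, and $P$ is a separated scheme.*

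By the second example, statement (4) of Theorem B cannot be added in case (b). The smoothness of the generic fibres cannot be omitted either (Ex. 11). We have not been able to decide whether (1) implies (3) when neither (a) nor (b) holds.

*Conventions.* Schemes are locally Noetherian. A node of a fibre is a point that becomes an ordinary double point on the geometric fibre. Over a local base, multidegrees are taken at the closed point. References to [8] follow the numbering of the 1997 preprint.

## 1. Families with enough polarizations

**1.1. Preliminaries.** A *polarization* is a vector bundle $\mathcal E$ on $X$ of rank $r>0$ and relative degree $-rd$, where $d\in\mathbb Z$. Let $I$ be a torsion-free, rank 1 sheaf with $\chi(I)=d$ on a geometric fibre. For a subcurve $W$, let $I_W$ be the restriction of $I$ to $W$ modulo torsion. Then $I$ is *semistable* if
$$\chi(I_W)\ge -\deg_W\mathcal E/r$$
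for all non-empty proper subcurves $W$, and *stable* if these inequalities are strict. Let $J^s_{\mathcal E}\subseteq J^{ss}_{\mathcal E}\subseteq J$ be the corresponding loci. We use three results of Esteves.

- **(E1)** On a curve over an algebraically closed field, each simple, torsion-free, rank 1 sheaf is stable for some polarization [8, Cor. 13].
- **(E2)** Both loci are open in $J$. Over $S$, the space $J^{ss}_{\mathcal E}$ is of finite type and universally closed, and $J^s_{\mathcal E}$ is separated [8, Prop. 27 and Thm. A].
- **(E3)** If $J^s_{\mathcal E}=J^{ss}_{\mathcal E}$, then this space is locally projective over $S$ [8, Thm. 38 and Rmk. 43]; see also [9, Thm. 7.1].

**Lemma 1.** *An invertible sheaf $M$ of multidegree zero at $s$ has multidegree zero at all points near $s$.*

*Proof.* Near $s$, choose a relatively ample sheaf $H$, of relative degree $h$. Both sheaves $H\otimes M^{\pm h}$ are ample on $X(s)$, hence on nearby fibres. On a component $W$ of a nearby geometric fibre we get $h|\deg_W M|<\deg_W H\le h$. ∎

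**Lemma 2.** *The set of points at which $f$ has enough polarizations is open.*

*Proof.* Let $s$ be such a point. Over a Zariski neighbourhood of $s$ there are invertible sheaves $L_1,\dots,L_n$, and an integer $m>0$, with $\deg_{X_j}L_i=m\delta_{ij}$. Over an étale neighbourhood there are sections $\sigma_i$ through the smooth locus such that $\sigma_i$ meets $X_i$.

Shrink the étale neighbourhood so that $\mathcal O(\sum\sigma_i)$ is relatively ample. By Lemma 1 we may also assume that $L_i$ and $\mathcal O(m\sigma_i)$ have equal multidegrees everywhere on it. Every component of every geometric fibre then meets some $\sigma_i$, so the multidegrees of the $L_i$ span. The lemma follows because étale maps are open. ∎

**1.2. Proof of Theorem A.** Let $I$ represent a geometric point of $J$ over $s$. For $\mu\in\mathbb Q^n$, put $\mu_W:=\sum_{X_i\subseteq W}\mu_i$. By (E1) there is $\mu$ with $\sum\mu_i=\chi(I)$ and $\chi(I_W)>\mu_W$ for all non-empty proper subcurves $W$. After a small perturbation, none of these $\mu_W$ is an integer.

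Over a neighbourhood $U$ of $s$ there is an invertible sheaf $L$ of multidegree $-r\mu$, for some integer $r>0$. Put $\mathcal E:=L\oplus\mathcal O^{\oplus(r-1)}$. Then $I$ is stable, and every semistable sheaf over $s$ is stable. By (E2), the image of $J^{ss}_{\mathcal E}\setminus J^s_{\mathcal E}$ is closed in $U$, and it misses $s$. Remove it from $U$ and apply (E3). This proves (1).

For (2), choose on each component of $X(s)$ a closed point of the smooth locus with separable residue field. Over the Henselization $\mathcal O^h_{S,s}$, each of these points lifts to a finite étale closed subscheme of the smooth locus. These subschemes are relative Cartier divisors, and their multidegrees span $\mathbb Q^n$. They are defined over an étale neighbourhood of $s$ with trivial residue field extension. Shrink it using Lemma 2. ∎

## 2. Divisors on a local model

**2.1. Descent.** In this section and the next, $S=\operatorname{Spec}O$, where $O$ is a regular local ring with fraction field $K$, and $X_K$ is smooth. Let $R$ be the completion of the strict Henselization of $O$. It is regular and faithfully flat over $O$, and its residue field $k$ is separably closed. Let $K'$ be its fraction field, and put $C:=X_{K'}$.

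The smooth $k$-points are dense in the closed fibre of $X_R$, and they lift to sections. Hence every multidegree occurs on $X_R$, and $\operatorname{Pic}(C)=P(K')$.

**Lemma 3.** *Assume that $P$ is a scheme. Let $L$ be an invertible sheaf on $X_R$ whose class in $P(K')$ lies in $P(K)$. Then a positive power of $L$ comes from $X$.*

*Proof.* Since $R$ is local, the map $\operatorname{Spec}R\to P$ defined by $L$ factors through an affine open subscheme $V$. The homomorphism $\Gamma(V,\mathcal O_V)\to R$ takes values in $R\cap K$, which equals $O$ by faithful flatness. So the class of $L$ comes from $P(S)$.

The obstruction to representing an element of $P(S)$ by an invertible sheaf lies in $H^2_{\text{ét}}(S,\mathbb G_m)$. Since $S$ is regular, this group embeds in the torsion group $\operatorname{Br}(K)$. ∎

**2.2. Subdividing the nodes.** Let $\Sigma$ be the set of points of the closed fibre at which $X_R$ is not regular and which are not nodes. This set is finite. It is empty under hypothesis (a), since strict Henselization and completion preserve regularity along the closed fibre.

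The next two lemmas are essentially known; compare [12] and the refinements of nodal curves in [17]. We prove them in the form we need.

**Lemma 4.** *Let $R_1$ be a complete regular local ring and $h\in R_1$ a prime element. Then every Weil divisor on $B:=R_1[[x,y]]/(xy-h)$ is $\mathbb Q$-Cartier.*

*Proof.* The hypersurface $B$ is regular outside $V(x,y)$, so it is normal. Its semilocal ring at the generic points of the two branches of the closed fibre is regular, hence factorial. It therefore suffices to treat a prime divisor $Z$ containing neither branch. Then $\mathcal O_Z$ is a finite extension of $R_1$.

Let $x_0,y_0\in\mathcal O_Z$ be the images of $x,y$. The minimal polynomial $F$ of $x_0$ is a distinguished polynomial over $R_1$, so
$$B/(F(x))=R_1[x_0][[y]]/(x_0y-h).$$
In the finite extension $\mathcal O_Z[[y]]$ of $R_1[x_0][[y]]$ we have $x_0y-h=x_0(y-y_0)$. By lying over, the zero locus of $F(x)$ is contained in $Z\cup V(x)$. It contains $Z$, and $V(x)=\operatorname{Spec}(R_1/h)[[y]]$ is a principal prime divisor. Hence a positive multiple of $Z$ is principal. ∎

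**Lemma 5.** *There are a family of curves $Y\to\operatorname{Spec}R$ and a morphism $\pi\colon Y\to X_R$ that is an isomorphism over $C$ and near every point of the closed fibre other than the nodes, with the following properties. For $R_1=R$ and for $R_1=R[[t]]$:*

1. *$Y_{R_1}$ is normal, and a Weil divisor on it is $\mathbb Q$-Cartier if it is so at the closed points lying over $\Sigma$;*
2. *every invertible sheaf of multidegree zero on $Y_{R_1}$ comes from $X_{R_1}$.*

*Proof.* The completed local ring of $X_R$ at a node of the closed fibre is $R[[x,y]]/(xy-h)$, with $h\neq0$ because $C$ is smooth. Suppose that $h=h_1h_2$, with neither factor a unit. Blow up the section $x=h_1$, $y=h_2$. Over the completed local ring, the blow-up is the subscheme of $\mathbb P^1$ given by
$$yT_0+h_1T_1=0,\qquad xT_1+h_2T_0=0.$$
It is again a family of curves. The node has been replaced by a projective line carrying two nodes, with parameters $h_1$ and $h_2$ up to sign. Since $R$ is factorial, after finitely many steps all the parameters are prime. Let $Y$ be the result.

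The scheme $Y_{R_1}$ is Cohen–Macaulay and regular in codimension 1, hence normal. At a closed point not over $\Sigma$, either it is regular or Lemma 4 applies, since primes of $R$ remain prime in $R[[t]]$. This gives (1).

For (2), consider one blow-up and the maximal ideal $\mathfrak m$ of the node. Each sheaf $\mathfrak m^j\mathcal O/\mathfrak m^{j+1}\mathcal O$ on the exceptional line is globally generated, so it has no $H^1$. By the theorem on formal functions, an invertible sheaf of degree 0 on that line is trivial over a neighbourhood of the node. It therefore descends, the target being normal. Repeat this for each blow-up. ∎

We regard $\Sigma$ as a subset of $Y$. Let $Y_1,\dots,Y_r$ be the components of the closed fibre of $Y$, let $\xi_1,\dots,\xi_r$ be their generic points, and put
$$\Xi:=\{\xi_1,\dots,\xi_r\}\cup\Sigma .$$

**2.3. A boundedness principle.** Let $G\subseteq\operatorname{Pic}(Y)$ be the group of sheaves of multidegree zero. We also write $G$ for its image in $\operatorname{Pic}(C)$. Put
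$$\widetilde\Lambda:=(\operatorname{Cl}(Y)/G)\otimes\mathbb Q,\qquad \Lambda:=(\operatorname{Pic}(C)/G)\otimes\mathbb Q .$$
Restriction gives a surjection $\widetilde\Lambda\to\Lambda$. These spaces may have infinite dimension.

Let $\tau=(\tau_N)_{N\ge1}$ be a sequence of positive numbers. We say that a sequence $(z_N)$ in a $\mathbb Q$-vector space is $O(\tau)$ if it lies in a finite-dimensional subspace and $\|z_N\|/\tau_N$ is bounded, where $\|\cdot\|$ is the maximum norm in a basis of that subspace. This property is preserved by sums and by linear maps that do not depend on $N$. We usually omit the index $N$.

**Proposition 6.** *For each $\xi\in\Xi$, let $Z_\xi$ be a sequence of effective divisors on $C$ whose closures $\overline Z_\xi\subset Y$ do not contain $\xi$. Assume that $\deg Z_\xi=O(\tau)$, and that $Z_\xi-Z_{\xi'}=O(\tau)$ in $\Lambda$, for all $\xi,\xi'$. Then $Z_\xi=O(\tau)$ in $\Lambda$ for every $\xi$.*

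*Proof.* We first show that
$$\overline Z_\xi-\overline Z_{\xi'}=O(\tau)\quad\text{in }\widetilde\Lambda.\tag{6.1}$$

The kernel $\mathcal V$ of $\widetilde\Lambda\to\Lambda$ is spanned by the closures of the components of the fibres over the height 1 primes of $R$. Whole fibres give principal divisors, and only finitely many of these fibres are reducible. So $\mathcal V$ has finite dimension.

Let $W$ be a component of a reducible fibre over a height 1 prime $\mathfrak p$. The normal surface $Y\otimes R_{\mathfrak p}$ has a resolution [13]. Hence it carries Mumford's rational intersection numbers [14], computed by numerical pullback to the resolution. Intersection with $W$ vanishes on $G$ by Lemma 1, so it defines a linear form on $\widetilde\Lambda$. By Zariski's lemma, a vertical divisor orthogonal to every $W$ is a combination of whole fibres. Thus these finitely many forms embed $\mathcal V$ in a power of $\mathbb Q$.

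For an effective divisor $Z$ on $C$, the numbers $\overline Z\cdot W$ are non-negative, and their sum over a fibre is $\deg Z$. Hence $\overline Z_\xi\cdot W=O(\tau)$. By hypothesis we can write $\overline Z_\xi-\overline Z_{\xi'}=y+v$, with $y=O(\tau)$ and $v\in\mathcal V$. Then $v\cdot W=O(\tau)$ for every $W$, so $v=O(\tau)$. This proves (6.1).

Next consider the map
$$\rho=(\rho_q)\colon\widetilde\Lambda\longrightarrow\bigoplus_{q\in\Sigma}\operatorname{Cl}(\mathcal O_{Y,q})\otimes\mathbb Q .$$
By Lemma 5, its kernel consists of the $\mathbb Q$-Cartier classes. The multidegree is defined and injective on this kernel. Since $\rho_q(\overline Z_q)=0$ for $q\in\Sigma$, (6.1) gives $\rho(\overline Z_\xi)=O(\tau)$ for all $\xi$. Let $F\subseteq\operatorname{im}\rho$ be a finite-dimensional subspace containing these sequences.

Each element of $\operatorname{im}\rho$ is the image of an effective $\mathbb Q$-divisor containing no $Y_i$. Indeed, a sufficiently ample twist of a divisorial sheaf has a section that generates it at a chosen smooth point of each $Y_i$. Fix such divisors for the members of a basis of $F$ and for their negatives.

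For each $i$ there is then a combination $E_i$ of these fixed divisors, with non-negative coefficients that are $O(\tau)$, such that
$$M_i:=\overline Z_{\xi_i}+E_i$$
is $\mathbb Q$-Cartier. As $M_i$ is effective and does not contain $Y_i$, we have $\deg_{Y_i}M_i\ge0$.

By (6.1), $M_i-M_1=O(\tau)$. So each $\deg_{Y_i}M_1$ is bounded below by a constant multiple of $\tau$. The sum of these degrees is the degree of $M_1$ on $C$, which is $O(\tau)$. Thus the multidegree of $M_1$ is $O(\tau)$. It follows that $M_1=O(\tau)$, hence that $\overline Z_{\xi_1}=O(\tau)$. Now (6.1) gives the result for every $\xi$. ∎

## 3. The converse

**3.1. The generic Jacobian.** Let $A$ be the Jacobian of $X_K$, of dimension $g$. We identify $A$ with its dual by the canonical principal polarization. Let $\operatorname{End}(A)$ be its ring of $K$-endomorphisms, with Rosati involution $\dagger$ and trace $\operatorname{Tr}$. An invertible sheaf $\mathcal M$ on $A$ defines a symmetric endomorphism
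$$u_{\mathcal M}\colon c\mapsto t_c^*\mathcal M\otimes\mathcal M^{-1}.$$
We use the following standard facts [16, §§6, 8, 16, 20, 21].

- The assignment $\mathcal M\mapsto u_{\mathcal M}$ embeds $\operatorname{NS}(A)$ in $\operatorname{End}(A)$, and $u_{a^*\mathcal M}=a^\dagger u_{\mathcal M}a$.
- The quadratic form $\operatorname{Tr}(a^\dagger a)$ is positive definite.
- If $\mathcal M$ is nef, the eigenvalues of $v=u_{\mathcal M}$ are real and non-negative. In particular,
$$\operatorname{Tr}(v^\dagger v)\le(\operatorname{Tr}v)^2.\tag{$*$}$$
- Put $\mathcal M^\pm:=\mathcal M\otimes[-1]^*\mathcal M^{\pm1}$. Then $\mathcal M^+$ depends only on $u_{\mathcal M}$, additively, and $\mathcal M^-$ is algebraically trivial.
- If $g>0$, the complement of a non-empty affine open subset of $A$ is an ample divisor.

For $\sigma\in C(K')$, define $\alpha_\sigma\colon C\to A_{K'}$ by $p\mapsto\mathcal O(\sigma-p)$. With this sign, $\alpha_\sigma^*\colon\operatorname{Pic}^0(A_{K'})\to A(K')$ is our identification, for every $\sigma$.

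**3.2. The main step.** The next proposition says that, up to multiples and sheaves of multidegree zero, the invertible sheaves on $X_R$ are generically defined over $K$.

**Proposition 7.** *Assume that (a) holds and $P$ is a scheme, or that (b) holds and $J$ is a scheme. Let $L$ be an invertible sheaf of total degree 0 on $X_R$, with class $b\in A(K')$. Then the image of $b$ in $\Lambda$ lies in the span of the image of $A(K)$.*

*Proof.* Suppose not. Then $g>0$, and there is a linear form $\lambda\colon\Lambda\to\mathbb Q$ with
$$\lambda(A(K))=0,\qquad\lambda(b)=1 .$$

*Step 1: an auxiliary endomorphism.* We claim that there are a non-zero $a\in\operatorname{End}(A)$ and a rational number $\gamma\ne0$ such that
$$\lambda(a^\dagger u\,b)=\gamma\operatorname{Tr}(a^\dagger ua)\quad\text{for all }u\in\operatorname{NS}(A).\tag{7.1}$$

In case (b), every $u$ is multiplication by an integer. We take $a=1$ and $\gamma=1/(2g)$.

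In case (a), consider the non-zero linear form $w\mapsto\lambda(wb)$ on $\operatorname{End}(A)$. The trace pairing is non-degenerate, so this form equals $w\mapsto\gamma\operatorname{Tr}(wa)$ for suitable $a$ and $\gamma$. Take $w=a^\dagger u$. In this case we remain free to replace $a$ by a positive multiple, changing $\gamma$ accordingly.

*Step 2: extending $a\alpha_\sigma$ near a section.* Fix sections $\sigma_i$ of $Y$ through smooth points $y_i\in Y_i$. The completed local ring of $Y$ at $y_i$ is $R_1=R[[t]]$, with $\sigma_i$ given by $t=0$. Put $T:=\operatorname{Spec}(R_1\otimes_RK')$, and let $\iota_i\colon T\to C$ be the induced map. By faithful flatness, the image of $\iota_i$ consists of all the points of $C$ that specialize to $y_i$.

We may assume that there is an invertible sheaf $\mathcal H_i$ on $X_{R_1}$, trivial along $t=0$, whose restriction over $T$ represents $a\alpha_{\sigma_i}\iota_i\in A(T)$. By Lemma 5(2), it suffices to construct $\mathcal H_i$ on $Y_{R_1}$.

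In case (b), take the sheaf associated to $\sigma_i$ minus the tautological section of $Y_{R_1}$.

In case (a), $Y_{R_1}$ is $\mathbb Q$-factorial by Lemma 5(1). So, after replacing $a$ by a multiple that works for all $i$, the sheaf representing $a\alpha_{\sigma_i}\iota_i$ extends to an invertible sheaf on $Y_{R_1}$. The restriction of this extension to $t=0$ is a sheaf on $Y$ that is trivial on $C$. Divide the extension by the pullback of that restriction.

From now on $a$ and $\gamma$ are fixed. The sheaves $\mathcal H_i$ give the following.

> (7.2) Let $L'$ be an invertible sheaf on $X_R$ with class $b'\in A(K')$. Let $V\subseteq J$ be an open subspace containing the point defined by $L'$ on the closed fibre. Then $b'+a\alpha_{\sigma_i}$ sends every point of $C$ specializing to $y_i$ into $V$.

Indeed, the map $\operatorname{Spec}R_1\to P$ defined by $L'\otimes\mathcal H_i$ sends the closed point into $V$, so it factors through $V$.

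*Step 3: divisors from affine neighbourhoods.* For each $N\ge1$ we construct an ample effective divisor $D$ on $A$, a point $b_N\in A(K')$, and points $\sigma_\xi\in C(K')$ for $\xi\in\Xi$, with $\sigma_{\xi_i}=\sigma_i$. They will have the following property: for each $\xi$, the pullback
$$Z_\xi:=(b_N+a\alpha_{\sigma_\xi})^*D$$
is a divisor on $C$ whose closure in $Y$ does not contain $\xi$. We work in the open and closed part of $J$ where the Euler characteristic is $1-g$. Its generic fibre is $A$.

In case (a), $\Sigma$ is empty. Let $V\subseteq P$ be an affine neighbourhood of the point defined by $L^{\otimes N}$ on the closed fibre. Put $D:=A\setminus V_K$ and $b_N:=Nb$. By (7.2), the closure of $Z_{\xi_i}$ misses $y_i$, hence also $\xi_i$.

In case (b), choose for each $q\in\Sigma$ a component $X_q$ of the closed fibre of $X_R$ passing through $q$, independently of $N$. Let $L_N$ be an invertible sheaf on $X_R$ whose multidegree is that of $L^{\otimes N}$, increased by 1 on $X_q$ for each $q\in\Sigma$. To a tuple $(p_q)_{q\in\Sigma}$ of distinct points of a fibre, associate the tensor product of $L_N$ with their ideal sheaf. This defines a flat family of torsion-free, rank 1 sheaves over an open subset of the fibre power $(X_R)^\Sigma$. Let $o$ be the point given by $p_q=q$ for all $q$; it is unique because $k$ is separably closed.

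The sheaf corresponding to $o$ is simple, by the following argument (compare [6]). Otherwise, by [8, Prop. 1], on the geometric fibre it is the direct sum of its torsion-free restrictions to two complementary subcurves $W$ and $W'$. At a point of $W\cap W'$ it is not invertible. So that point is some $q\in\Sigma$, and the maximal ideal there decomposes as $\mathfrak m=\mathfrak m_W\oplus\mathfrak m_{W'}$. Since the local ring $\mathcal O$ at $q$ is Gorenstein, $\operatorname{Hom}(\mathfrak m,\mathcal O)/\mathcal O$ has length 1. Hence
$$\operatorname{End}(\mathfrak m_W)\oplus\operatorname{End}(\mathfrak m_{W'})=\mathcal O_W\oplus\mathcal O_{W'} .$$
At a singular point of a curve, the endomorphism ring of the maximal ideal is strictly larger than the local ring. So $W$ and $W'$ are smooth at $q$, and the decomposition of $\mathfrak m$ makes $q$ a node. This contradicts the definition of $\Sigma$.

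Our family therefore maps a neighbourhood of $o$ to $J$. Let $V\subseteq J$ be an affine neighbourhood of the image of $o$, and let $\Omega$ be its preimage. Choose general smooth $k$-points $p_q\in X_q$. Then $\Omega$ contains the tuple $(p_q)$, as well as each tuple obtained from it by replacing one $p_q$ by $q$. This is because the sets
$$\prod_q X_q\qquad\text{and}\qquad\{q\}\times\prod_{q'\ne q}X_{q'}$$
are irreducible and contain $o$.

Lift each $p_q$ to a section $\sigma_q$. Let $b_N$ be the class of $L':=L_N(-\sum_q\sigma_q)$, and put $D:=A\setminus V_K$. The required property for $\xi_i$ follows from (7.2). For $\xi=q$, the map $p\mapsto L'(\sigma_q)\otimes\mathfrak m_p$ sends a neighbourhood of $q$ into $V$, and on $C$ it equals $b_N+\alpha_{\sigma_q}$. So the closure of $Z_q$ misses $q$.

Note that in case (b) we have $b_N\equiv Nb$ modulo $G$, and the class of $\sigma_q$ modulo $G$ does not depend on $N$.

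*Step 4: the estimate.* Put
$$u:=u_{\mathcal O(D)},\qquad\mathcal M:=a^*\mathcal O(D),\qquad v:=u_{\mathcal M}=a^\dagger ua,\qquad\tau_N:=\operatorname{Tr}v .$$
Since $D$ is ample and $a\neq 0$, the sheaf $\mathcal M$ is nef and not numerically trivial. So $\tau_N>0$, and $v=O(\tau)$ by $(*)$.

We have $\mathcal M^{\otimes2}=\mathcal M^+\otimes\mathcal M^-$. Since $D$ and $a$ are defined over $K$, the sheaf $\mathcal M^-$ corresponds to a point $c\in A(K)$. Pulling back to $C$, we obtain
$$2Z_\xi=\alpha_{\sigma_\xi}^*\mathcal M^++c+2N\,a^\dagger u\,b\quad\text{in }\Lambda.\tag{7.3}$$
Here we have replaced $a^\dagger u\,b_N$ by $Na^\dagger u\,b$. In case (a) they are equal. In case (b) they agree modulo $G$, because $a^\dagger u$ is an integer.

The first term on the right of (7.3) is $O(\tau)$. If $\sigma_\xi$ is independent of $N$, this term is the image of $v$ under a fixed linear map. Otherwise we are in case (b) and $\xi\in\Sigma$. Replacing $\sigma_\xi$ by a fixed section $\sigma$ through a smooth point of the same component then changes the term by $2v(\sigma_\xi-\sigma)$. This lies in $G$, since $v$ is an integer.

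The last two terms of (7.3) have degree 0 and do not depend on $\xi$. So Prop. 6 applies, and $Z_\xi=O(\tau)$. Therefore
$$c+2N\,a^\dagger u\,b=O(\tau).$$
Apply $\lambda$ and use (7.1). We get $2N\gamma\,\tau_N=O(\tau)$, which is impossible as $N\to\infty$. ∎

**3.3. Proof of Theorem B.** Theorem A gives (3)⇒(2), and the implications (2)⇒(1)⇒(4) are clear.

Assume (4) in case (a), or (1) in case (b). To prove (3) at a point $s$, we may replace $S$ by $\operatorname{Spec}\mathcal O_{S,s}$. Let $L$ be an invertible sheaf of total degree 0 on $X_R$. By Prop. 7 and Lemma 5(2), there are an integer $m>0$ and a sheaf $M$ of multidegree zero on $X_R$ such that the generic class of $L^{\otimes m}\otimes M$ lies in $A(K)$. By Lemma 3, a positive multiple of the multidegree of $L$ is realized on $X$.

Every multidegree occurs on $X_R$. Hence the span of the multidegrees realized on $X$ contains the hyperplane of total degree 0. It also contains the multidegree of an ample sheaf, so it is all of $\mathbb Q^n$. ∎

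*Remark 8.* Suppose that $S$ is a Dedekind scheme, $X$ is regular, and the generic fibre is smooth. Under (M), the components of a closed fibre are Cartier divisors whose multidegrees span the hyperplane of total degree 0, by Zariski's lemma. So in this case $J$ is a scheme if and only if (M) holds. The next two examples show that (M) ceases to suffice if $S$ has dimension 2, or if $X$ has a single singular point.

## 4. Counterexamples

*Example 9* (Nets of plane curves). Let $e\ge3$. Let $X_0\subset\mathbb P^2_{\mathbb C}$ be the transversal union of a line and a smooth curve of degree $e-1$. The non-integral curves have codimension $e-1\ge2$ in the space of curves of degree $e$. So a general net containing $X_0$ is free of base points and has only finitely many non-integral members.

Let $S$ be a neighbourhood of $s:=[X_0]$ in the net, over which all members are nodal and all but $X_0$ are integral. Let $f\colon X\to S$ be the corresponding family. It satisfies (M): the residue field at $s$ is $\mathbb C$, and all the other fibres are geometrically integral.

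The total space of the whole net is a $\mathbb P^1$-bundle over $\mathbb P^2$. It is thus smooth, and its Picard group is generated by the hyperplane classes of the plane and of the net. Every invertible sheaf on an open subset extends to it. Hence every multidegree realized near $s$ is a multiple of $(1,e-1)$. By Theorem B, neither $P$ nor $J$ is a scheme.

Since this contradicts [3, 8.2, Thm. 2], we add a direct verification for $e=3$. We use the notation of Subsect. 2.1, with $O=\mathcal O_{S,s}$, and let $A$ be the Jacobian of $X_K$. The group $\operatorname{Pic}(X_K)$ is generated by $\mathcal O(1)$. So $A(K)$ embeds in $\operatorname{Br}(K)$, and is torsion. Moreover, $\operatorname{Pic}(X_R)=\operatorname{Pic}(C)$, because $X_R$ is regular and its fibres over the height 1 primes are integral.

Let $L$ be an invertible sheaf on $X_R$ of degree $-2$ on the line and $2$ on the conic. Let $\sigma$ be a section through a smooth point $y$ of $X_0$ lying on the line. Suppose that $[L|_{X_0}]$ has an affine neighbourhood $V$ in $P$. Then $D:=A\setminus V_K$ is a divisor of some degree $\delta>0$.

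The map $p\mapsto L(\sigma-p)$ induces an isomorphism $C\to A_{K'}$. Let $Z$ be the pullback of $D$. The class of $L^{\otimes\delta}(\delta\sigma-Z)$ is the sum of the points of $D$. It lies in $A(K)$, so it is torsion. Thus the closure $\overline Z\subset X_R$ has degree $\delta(-2+1)<0$ on the line.

On the other hand, the same map sends a neighbourhood of $y$ into $V$. So the effective divisor $\overline Z$ does not contain the line, and has non-negative degree on it. This contradiction shows that $P$ is not a scheme.

*Example 10* (Three concurrent lines). This example is modelled on the classical contractions of elliptic curves that do not exist in the category of schemes; compare [3, 6.7].

Let $F,F'$ be general cubic forms over $\mathbb C$, and let $E$ be the smooth cubic $F=0$. The Picard group of the generic member of the pencil $F+tF'$ is finitely generated, being a quotient of that of a blow-up of $\mathbb P^2$. Let $\Gamma\subset\operatorname{Pic}(E)$ be its image under specialization at $t=0$. It contains $\mathcal O_E(1)$.

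Since $\mathbb C$ is uncountable, there are points $p_1,p_2\in E$ with linearly independent classes in $(\operatorname{Pic}(E)/\Gamma)\otimes\mathbb Q$. Let $p_3$ be the third point of $E$ on the line joining them. The three points are distinct, and
$$d_1p_1+d_2p_2+d_3p_3\in\Gamma\quad\Longrightarrow\quad d_1=d_2=d_3.\tag{10.1}$$
Choose coordinates in which this line is $z=0$. Over $S=\operatorname{Spec}\mathbb C[t]_{(t)}$, let $X\subset\mathbb P^2_S$ be given by
$$F(x,y,tz)+tF'(x,y,tz)=0 .$$
Its generic fibre is smooth. Its closed fibre consists of three lines $X_1,X_2,X_3$ through $q=(0:0:1)$. So (M) holds.

The map $(x:y:z)\mapsto(x:y:tz)$ sends $X\setminus\{q\}$ to the total space of the pencil. It identifies the generic fibres and contracts $X_i\setminus\{q\}$ to $p_i$. An invertible sheaf on $X$ can be represented by a horizontal divisor missing $q$. Hence, if it has multidegree $(d_1,d_2,d_3)$, its generic class specializes to $\sum d_ip_i$ on $E$. By (10.1) the $d_i$ are equal, so the family does not have enough polarizations. Its fibres are Gorenstein of genus 1, so hypothesis (b) holds. By Theorem B, $J$ is not a scheme.

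However, $P$ is separated. Its fibres over $S$ are separated, so it suffices to consider a generically trivial invertible sheaf over a discrete valuation ring dominating $\mathbb C[t]_{(t)}$. The same specialization gives $\sum d_ip_i\sim0$, so its multidegree is zero by (10.1). A suitably scaled generic trivialization extends to a section that is non-zero on the closed fibre. That fibre is connected and reduced, and the multidegree is zero, so the section vanishes nowhere. Thus the sheaf is trivial.

Finally, a separated group algebraic space, locally of finite type over a Noetherian base of dimension 1, is a scheme [2, Thm. 4.B]. So $P$ is a scheme.

*Proof of Theorem C.* Examples 9 and 10 give (1) and (2), respectively. ∎

*Example 11* (A singular generic fibre). Let $X$ be the plane conic $x^2+y^2=0$ over $S=\operatorname{Spec}\mathbb R$. A torsion-free, rank 1 sheaf on $X_{\mathbb C}$ that is not invertible at the node is decomposable. Hence $J=P$, which is a scheme because the base is a field. The two components are conjugate, so there are not enough polarizations. All the hypotheses of Theorem B hold here except the smoothness of the generic fibre.
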